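# Full abstraction for sequentiality and well-bracketing in the π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschkoff, Prebet and Sangiorgi introduced type systems for sequentiality and for well-bracketing in the asynchronous π-calculus, each with a labelled bisimilarity. They proved these bisimilarities complete for barbed equivalence on image-finite processes without input-controlled names, and left open the case with such names.

We show that completeness fails in that case, already for finite processes. We then define *stock bisimilarity* and prove, for both disciplines, that it coincides with barbed equivalence with no image-finiteness hypothesis and no restriction on input-controlled names. It follows that the original bisimilarities are complete, again without image-finiteness, on all processes whose store is private. We also show that completeness is lost if inactive processes may not make internal choices.

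## I. Introduction

A program translated into the π-calculus meets observers that its own language could never produce. A π-calculus context can run several threads at once and can answer calls in any order, so equalities of the source language are lost. Types can exclude such observers. One then needs a labelled bisimilarity that matches the coarser contextual equivalence.

Hirschkoff, Prebet and Sangiorgi [1] did this for two disciplines. Under *sequentiality*, only one component holds the thread of computation. Under *well-bracketing*, calls and returns are also properly nested. Their types separate *output-controlled* names, used for function calls, from *input-controlled* names, used for references and locks. For each discipline they define a bisimilarity that is sound for barbed equivalence.

Their completeness theorems have two hypotheses: the processes are image-finite, and they use no input-controlled names. They ask whether the second hypothesis can be dropped, and whether completeness survives when inactive processes have no internal choice. They also raise the question of reduction-closed barbed equivalence.

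In this paper we characterise barbed equivalence with neither hypothesis. Our results are the following.

1. With input-controlled names, the bisimilarities of [1] are incomplete (Proposition 4). The counterexample uses neither replication nor name passing.
2. A new labelled relation, stock bisimilarity, coincides with barbed equivalence on all sequential processes (Theorem 8). The same holds under well-bracketing (Theorem 19).
3. The completeness theorems of [1] hold without image-finiteness, and they extend to processes with private references (Theorems 14 and 20).
4. Without internal choice in inactive processes, completeness fails even for finite processes with only output-controlled names (Example 17).

Two limitations of a sequential observer shape the new bisimilarity. First, while the tested process holds the thread, the observer cannot compute. It can only release messages from a finite *stock* prepared in advance. Second, if the process never gives the thread back, the observer cannot report what it has released. Reductions into such states therefore need not be matched one by one. Only the possibility of getting stuck is visible.

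Without image-finiteness, completeness cannot go through finite approximants of bisimilarity. We use instead a universal tester, an idea due to Fournet and Gonthier [2] in the untyped calculus. Their tester is concurrent. Ours has to be sequential, and its state must remain determined by its barbs even while it does not hold the thread.

*Paper outline.* Section II recalls the calculus and the results of [1]. Section III treats sequentiality and Section IV treats well-bracketing. Section V discusses related work and remaining questions.

## II. Background: the sequential asynchronous π-calculus

The processes are
$$P ::= \bar a\langle\tilde b\rangle \;\big|\; {!}a(\tilde b).P \;\big|\; P\mid P \;\big|\; (\nu a)P \;\big|\; G,\qquad G ::= \mathbf 0 \;\big|\; a(\tilde b).P \;\big|\; \tau.P \;\big|\; [a=b]G \;\big|\; G+G .$$
We use the usual early transitions [3], [4] and work up to structural congruence $\equiv$. Bound names in labels are always chosen fresh. We write $\to$ for reduction, $\Rightarrow$ for its reflexive transitive closure, and $\sim$ for ordinary strong bisimilarity. A *derivative* of $P$ is any $P'$ with $P\Rightarrow P'$.

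The tested processes obey a sorting with a finite set $\mathcal S$ of sorts, possibly recursive. Each sort has infinitely many names, and contexts may add sorts of their own. A sort is either output-controlled (names $x,y,z$) or input-controlled (names $u,v$). We take $\mathcal S$ to contain at least one output-controlled sort.

The type system of [1] classifies processes as *active* or *inactive*.

- $\bar x\langle\tilde b\rangle$ is active. $\bar u\langle\tilde b\rangle$ and $\mathbf 0$ are inactive.
- If $P$ is active, then $u(\tilde b).P$ is active, while $x(\tilde b).P$ and ${!}x(\tilde b).P$ are inactive.
- Restriction and $\tau$ preserve the type. Summands have the same type as their sum. Matching applies only to inactive guards, and yields an inactive guard.
- A parallel composition has at most one active component, and is active if it has one.

All processes below are well typed. We write $\mathbf 0_1$ for the active process $(\nu x)\bar x$.

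Reductions are always *allowed*. The other allowed transitions of an active process are inputs at input-controlled names and outputs at output-controlled names. For an inactive process it is the other way round. An allowed visible transition changes the type exactly when its subject is output-controlled. An inactive process performs no interaction and has no infinite sequence of reductions [1].

A process *has the barb* $a$ if one of its derivatives has an allowed output with subject $a$. It is *barbless* if it has no barb.

**Definition 1.** *Barbed bisimilarity* $\dot\approx$ is the largest symmetric relation on processes of equal type such that $P\mathrel{\dot\approx}Q$ implies the following: $P$ and $Q$ have the same barbs, and if $P\to P'$ then $Q\Rightarrow Q'\mathrel{\dot\approx}P'$ for some $Q'$. *Barbed equivalence* $P\simeq Q$ holds if $E[P]\mathrel{\dot\approx}E[Q]$ for all well-typed static contexts $E=(\nu\tilde c)(R\mid[\cdot])$.

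**Definition 2.** *Sequential bisimilarity* $\approx_{\rm s}$ is the largest symmetric relation on processes of equal type with the following property. If $P\approx_{\rm s}Q$ and $P\xrightarrow{\mu}P'$ is allowed, then there is $Q'\approx_{\rm s}P'$ such that either $Q\stackrel{\hat\mu}{\Longrightarrow}Q'$, or $\mu$ is an input $a\langle\tilde b\rangle$ and $Q\mid\bar a\langle\tilde b\rangle\Rightarrow Q'$.

**Theorem 3** ([1]). *The relation $\approx_{\rm s}$ is preserved by static contexts and is contained in $\simeq$. The two coincide on image-finite processes that use only output-controlled names.*

We shall use three elementary facts about $\dot\approx$. Barbless processes of the same type are barbed bisimilar. So are two processes that are derivatives of each other. For the third fact, call an interaction *inert* if

- it takes place at a restricted name,
- its input is not part of a sum, and
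- the participant holding the thread has no other partner, even after reductions of the inactive components.

An inert interaction commutes with every other reduction, so its source and target are barbed bisimilar.

## III. Sequentiality

### A. Behavioural equivalence

We begin with the failure of completeness.

**Proposition 4.** *Let $Q=u.\bar x+u.\mathbf 0_1$ and $P=\tau.\mathbf 0_1+Q$. Then $P\simeq Q$ but $P\not\approx_{\rm s}Q$.*

*Proof.* The reduction $P\to\mathbf 0_1$ can only be answered by $Q$ itself. Now $Q\xrightarrow{u}\bar x$, whereas $\mathbf 0_1\mid\bar u$ is barbless. Hence $P\not\approx_{\rm s}Q$.

Let $E=(\nu\tilde c)(R\mid[\cdot])$, where $R$ is necessarily inactive. If some derivative of $R$ offers $\bar u$, then $E[Q]$ can reach a barbless process by its second summand. Otherwise $E[Q]$ is itself barbless. In both cases $E[Q]$ can answer the reduction of $E[P]$ to the barbless $E[\mathbf 0_1]$. Every other reduction of one side is copied by the other. So the pairs $(E[P],E[Q])$, the identity and the pairs of barbless processes form a barbed bisimulation. ∎

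A *message* is an output $m=\bar u\langle\tilde b\rangle$ whose subject is input-controlled and has its sort in $\mathcal S$. A *stock* $N$ is a finite multiset of messages, which we also read as their parallel composition. An active process is *stuck* if it is barbless. It *can get stuck* if it has a stuck derivative.

**Definition 5** (Configurations). A *configuration* is either an inactive process, or a pair $(N;P)$ of a stock and an active process. The *moves* of configurations are:

- *reduction*: $P\xrightarrow{\tau}P'$ and $(N;P)\xrightarrow{\tau}(N;P')$, if $P\to P'$;
- *output*: $P\xrightarrow{\mu}P'$ and $(N;P)\xrightarrow{\mu}P'$, if $P\xrightarrow{\mu}P'$ is an allowed output;
- *supply*: $(N\uplus\{m\};P)\xrightarrow{m}(N;P\mid m)$;
- *hand-over*: $P\xrightarrow{N,\,x\langle\tilde b\rangle}(N;P\mid\bar x\langle\tilde b\rangle)$, for inactive $P$, any stock $N$, and any $\bar x\langle\tilde b\rangle$ well sorted in $\mathcal S$.

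A configuration is *dead* if it has the form $(N;P)$ with $P\mid N$ stuck. Otherwise it is *live*.

**Definition 6** (Stock bisimulation). Let $\mathcal R$ be a symmetric relation that relates inactive processes to inactive processes, and pairs to pairs with the same stock. It is a *stock bisimulation* if $K\mathrel{\mathcal R}L$ implies:

1. if $K\xrightarrow{\alpha}K'$ and $K'$ is live, then $L\stackrel{\hat\alpha}{\Longrightarrow}L'$ for some $L'$ with $K'\mathrel{\mathcal R}L'$;
2. if $K=(N;P)$, $L=(N;Q)$ and $P$ can get stuck, then $Q$ can get stuck.

We write $\asymp$ for the largest stock bisimulation. For active processes, $P\asymp Q$ means that $(N;P)\asymp(N;Q)$ for every $N$.

**Lemma 7.**

1. *A configuration with a move to a live configuration is live. A supply does not change liveness.*
2. *Related configurations are both live or both dead. Any two dead configurations with the same stock are related by $\asymp$.*
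3. *The relation $\asymp$ is an equivalence. It matches every move other than $\tau$, even if the target is dead.*

*Proof.* Item 1 is immediate from the definitions.

For item 2, a live $(N;P)$ reaches an inactive configuration by supplies, reductions and one output. By item 1 all targets on this path are live. So a related configuration matches the path, and is live. A dead configuration has only dead successors and its process is stuck, which gives the second claim.

For transitivity, an answer to a move with a live target ends in a live configuration, by item 2. By item 1 it passes only through live configurations, so it can be matched in turn. Finally, outputs and hand-overs have live targets. A supply with a dead target has a dead source. The related configuration is then dead too, and makes the same supply. ∎

**Theorem 8** (Full abstraction). *For all processes $P,Q$ of the same type, $P\simeq Q$ if and only if $P\asymp Q$.*

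The next two subsections prove the two directions.

### B. Soundness

Call an inactive process *flat* if all its restrictions lie under input prefixes. Restrictions can be pulled out of parallel compositions, sums, matchings and $\tau$ prefixes up to $\sim$. Hence every inactive process is strongly bisimilar to some $(\nu\tilde d)R$ with $R$ flat.

For flat $R$, let $\mathrm{msg}(R)$ be the multiset of its messages that are not under an input prefix. If $R\to R'$, then $R'$ is flat and $\mathrm{msg}(R')\subseteq\mathrm{msg}(R)$. If $R$ emits a message $m$, then $R\equiv m\mid R'$ with $R'$ flat.

**Lemma 9.** *Let $R$ be flat with $\mathrm{msg}(R)\subseteq N$. Suppose that $(N;P)\asymp(N;Q)$, that $P\to P'$, and that $(N;P')$ is dead. Then $(\nu\tilde c)(P'\mid R)$ is barbless, and $(\nu\tilde c)(Q\mid R)$ has a barbless derivative.*

*Proof.* As long as it keeps the thread, $P'$ can obtain from $R$ only messages of $N$. Since $P'\mid N$ is stuck, $P'$ never offers the thread to anyone. This gives the first claim.

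Reduce $R$ until no reduction is left. The result has the form $M\mid R_1$, where $M\subseteq N$ and $R_1$ has neither reductions nor unguarded messages. Supply the messages of $M$. By Lemma 7(3) we get $Q\mid M\Rightarrow Q_1$ with $(N\setminus M;P\mid M)\asymp(N\setminus M;Q_1)$.

The process $P\mid M$ reduces to $P'\mid M$, which is stuck. By clause 2, $Q_1\Rightarrow Q_2$ for some stuck $Q_2$. Then $(\nu\tilde c)(Q_2\mid R_1)$ is a barbless derivative of $(\nu\tilde c)(Q\mid R)$. ∎

*Proof that $P\asymp Q$ implies $P\simeq Q$.* Consider all pairs of barbless processes of equal type, together with the well-typed pairs
$$\big((\nu\tilde c)(P\mid R),\;(\nu\tilde c)(Q\mid R)\big)$$
such that one of the following holds:

- (A) $P,Q$ are inactive and $P\asymp Q$;
- (B) $P,Q$ are active, $R$ is flat, and $(N;P)\asymp(N;Q)$ for some $N\supseteq\mathrm{msg}(R)$.

Up to $\sim$, this covers every static context. We show that it is a barbed bisimulation up to $\sim$.

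An immediate barb on the left comes from $R$, which also occurs on the right, or from an output move of $P$, which $Q$ matches. A reduction of $R$ alone is copied on the right. The other reductions are as follows.

In case (B):

- *$P\to P'$.* If $(N;P')$ is live, use clause 1. Otherwise use Lemma 9.
- *$P$ consumes a message $m$ of $R\equiv m\mid R'$.* Matching the supply of $m$ gives $Q\mid m\Rightarrow Q_1$ with $(N\setminus\{m\};P\mid m)\asymp(N\setminus\{m\};Q_1)$. So $P\mid m$, $Q_1$ and $R'$ form a pair of type (B). The reduction is now a reduction of $P\mid m$, which is the previous case.
- *$R$ consumes an output of $P$.* Clause 1 yields a pair of type (A), with the extruded names added to $\tilde c$.

In case (A):

- *$P$ reduces, or $R$ consumes an output of $P$.* Clause 1 yields a pair of type (A).
- *$P$ consumes an output of $R$.* Then $R\sim(\nu\tilde d)(\bar x\langle\tilde b\rangle\mid R_0)$ with $R_0$ flat. Match the hand-over with $N=\mathrm{msg}(R_0)$. This gives $Q\mid\bar x\langle\tilde b\rangle\Rightarrow Q_1$ with $(N;P\mid\bar x\langle\tilde b\rangle)\asymp(N;Q_1)$. We have a pair of type (B), in which the reduction is one of $P\mid\bar x\langle\tilde b\rangle$. ∎

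### C. Completeness

We construct a tester that can play every move of Definition 5 and that records what it has played. We then show that its record is an invariant of barbed bisimilarity.

#### 1) Displaying numbers

A context has finitely many free names, so unbounded information must be displayed through branching, as in [2]. Define
$$L_0(a,b,c)=\bar a,\qquad L_{i+1}(a,b,c)=\tau.L_i(b,c,a)+\tau.L_i(c,a,b).$$
Fix two triples $\tilde l,\tilde l'$ and a finite set of *labels*. All these names are distinct, nullary and output-controlled. For a label $f$, let
$$S(f,i,j)=\tau.\bar f+\tau.L_i(\tilde l)+\tau.L_j(\tilde l').$$

**Lemma 10.** *If $S(f,i,j)$ is barbed bisimilar to a derivative of $S(f',i',j')$, then $(f,i,j)=(f',i',j')$.*

*Proof.* For $e\in\mathbb Z_3$, let $L_i^e$ be $L_i$ applied to the $e$-th rotation of $\tilde l$, and call $i$ its level. Thus $L_{i+1}^e=\tau.L_i^{e+1}+\tau.L_i^{e+2}$. We show by induction on the level that these processes are pairwise inequivalent.

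At level 0 their barbs differ. Suppose the claim holds up to level $i$. Then a process of level at most $i$ reaches at most one of the three classes of level $i$, while a process of level $i+1$ reaches two. So no process of level $i+1$ is equivalent to one of lower level. Moreover, for $e\ne e'$, the process $L_{i+1}^e$ reaches the class of $L_i^{e'}$, and $L_{i+1}^{e'}$ does not.

Now $S(f,i,j)$ has both a label and a name of $\tilde l$ as barbs. The only such derivative of $S(f',i',j')$ is that process itself, so the two are bisimilar and $f=f'$. The reduction to $L_i(\tilde l)$ must be answered by a derivative of $L_{i'}(\tilde l)$, so $i\le i'$. By symmetry $i=i'$, and likewise $j=j'$. ∎

#### 2) The tester

The *observable* names of the tester are $\tilde l$, $\tilde l'$, the labels, and one more nullary output-controlled name $\omega$. The labels are $\mathsf{len}$, $\mathsf{eq}$, $\mathsf{rel}_0$, $\mathsf{rel}_1$, and the *kinds*:

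- $\mathsf{start}$ and $\mathsf{resume}$;
- $\mathsf{new}_s$, for each $s\in\mathcal S$;
- $\mathsf{get}_s$ and $\mathsf{stock}_s$, for input-controlled $s$;
- $\mathsf{call}_s$ and $\mathsf{catch}_s$, for output-controlled $s$.

The private names $\mathsf{ask},\mathsf{main},\mathsf{heard}_s$ are output-controlled. The private names $\mathsf{clock},\mathsf{fact},\mathsf{on},\mathsf{tab}_s$ are input-controlled. All these names have sorts outside $\mathcal S$, as do the output-controlled *numerals* $n,n',\dots$

The basic components are as follows, where $a$ has sort $s$ in *Entry* and *rd*.
$$\begin{aligned}
\mathit{Zero}(n)&={!}n(a,b,c).\bar a\\
\mathit{Succ}(n',n)&={!}n'(a,b,c).(\tau.\bar n\langle b,c,a\rangle+\tau.\bar n\langle c,a,b\rangle)\\
\mathit{Show}(f,n,n')&=\tau.\bar f+\tau.\bar n\langle\tilde l\rangle+\tau.\overline{n'}\langle\tilde l'\rangle\\
\mathit{Entry}(n,a)&=\overline{\mathsf{tab}_s}\langle n,a\rangle\mid{!}a(\tilde b).\overline{\mathsf{ask}}\mid{!}a(\tilde b).\overline{\mathsf{heard}_s}\langle a,\tilde b\rangle\\
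\mathit{Slot}(n,m)&=\tau.\mathbf 0+\textstyle\sum_{e\in\{0,1\}}\tau.(m\mid\overline{\mathsf{fact}}\langle\mathsf{rel}_e,n\rangle)\\
\mathit{rd}_s(n,a).X&=\mathsf{tab}_s(n,a).(\overline{\mathsf{tab}_s}\langle n,a\rangle\mid X)
\end{aligned}$$
The two replicated inputs of *Entry* are its *listeners*. They are present only when $a$ is output-controlled. We write $\mathit{pick}(\tilde a).X$ for the process that reads each component of $\tilde a$ with the *rd* of its sort, ignores the numerals, and continues as $X$.

The following macro appends some names and a kind $k$ to the history. The numeral $n$ is bound in $X$.
$$\begin{aligned}
\mathit{Log}_k(a_1,\dots,a_g).X=\mathsf{clock}(n_0).(\nu n_1\dots n_g\,n)\Big(&\textstyle\prod_{i=1}^g\big(\mathit{Succ}(n_i,n_{i-1})\mid\mathit{Entry}(n_i,a_i)\big)\\
&\mid\mathit{Succ}(n,n_g)\mid\overline{\mathsf{fact}}\langle k,n\rangle\mid\overline{\mathsf{clock}}\langle n\rangle\mid X\Big)
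\end{aligned}$$

The servers are given below. Each sum over $s$ ranges over the sorts for which the kind or table in question exists, and the names $a,u,x$ have sort $s$.
$$\begin{aligned}
\mathit{Ask}={!}\mathsf{ask}.\Big(&\tau.\bar\omega+\mathsf{clock}(n).\mathit{Show}(\mathsf{len},n,n)+\mathsf{fact}(f,n).\mathit{Show}(f,n,n)\\
&+\textstyle\sum_s\mathit{rd}_s(n,a).\mathit{rd}_s(n',b).(\nu z)\big(\bar z\mid(z.\bar\omega+[a=b]z.\mathit{Show}(\mathsf{eq},n,n'))\big)\Big)\\[2pt]
\mathit{Main}={!}\mathsf{main}.\Big(&\tau.\overline{\mathsf{ask}}+\tau.\overline{\mathsf{main}}+\textstyle\sum_s\tau.(\nu a)\mathit{Log}_{\mathsf{new}_s}(a).\overline{\mathsf{main}}\\
&+\textstyle\sum_s\mathit{pick}(u).\big(\tau.\overline{\mathsf{main}}+u(\tilde b).\mathit{Log}_{\mathsf{get}_s}(u,\tilde b).\overline{\mathsf{main}}\big)\\
&+\textstyle\sum_s\mathit{pick}(u,\tilde b).\big(\tau.\overline{\mathsf{main}}+\tau.\mathit{Log}_{\mathsf{stock}_s}(u,\tilde b).(\mathit{Slot}(n,\bar u\langle\tilde b\rangle)\mid\overline{\mathsf{main}})\big)\\
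&+\textstyle\sum_s\mathit{pick}(x,\tilde b).\big(\tau.\overline{\mathsf{main}}+\tau.\mathit{Log}_{\mathsf{call}_s}(x,\tilde b).(\mathit{Slot}(n,\overline{\mathsf{on}})\mid\bar x\langle\tilde b\rangle)\big)\Big)\\[2pt]
\mathit{Heard}_s={}&{!}\mathsf{heard}_s(x,\tilde b).\mathit{Log}_{\mathsf{catch}_s}(x,\tilde b).\mathit{Wait}\\
\mathit{Wait}={}&\tau.\overline{\mathsf{ask}}+\mathsf{on}.\mathit{Log}_{\mathsf{resume}}().\overline{\mathsf{main}}
\end{aligned}$$

Three features of this code matter.

- A slot can release its message in two *colours*. A pending slot is therefore distinguishable from a released one, even if the thread can only come back after the release.
- The first listener lets the tester report its history as it stood *before* the tested process gave up the thread.
- The slot holding $\overline{\mathsf{on}}$ allows the tester to make the current turn the last one, at a time when it does not hold the thread.

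A *tester state* $t$ consists of a history $h$ and a status for every slot. The history $h_1\dots h_{|h|}$ is a sequence of *records*. Each record is a tuple of names followed by a kind, as in the uses of *Log* above; a $\mathsf{start}$ record has no names. We require $h$ to contain a name of each sort in $\mathcal S$.

A $\mathsf{stock}$ record has a slot holding the corresponding message. A $\mathsf{call}$ or $\mathsf{start}$ record has a slot holding $\overline{\mathsf{on}}$, called a *flag*. A slot is identified by the position of its kind in $h$. Its status is *pending*, *void*, or *released* with colour 0 or 1. We write $N_t$ for the multiset of messages in pending $\mathsf{stock}$ slots.

The state $t$ is *away* if its last kind is $\mathsf{call}$ or $\mathsf{start}$. It is *waiting* if its last kind is $\mathsf{catch}$, and *ready* otherwise. Let $T(t)$ be the parallel composition of:

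- the servers *Ask*, *Main* and $\mathit{Heard}_s$;
- $\mathit{Zero}(n_0)$, all $\mathit{Succ}(n_i,n_{i-1})$ for $1\le i\le|h|$, and $\overline{\mathsf{clock}}\langle n_{|h|}\rangle$;
- $\mathit{Entry}(n_i,h_i)$ if $h_i$ is a name, and $\overline{\mathsf{fact}}\langle h_i,n_i\rangle$ if it is a kind;
- $\mathit{Slot}(n_i,m)$ if slot $i$ is pending and holds $m$, and $\overline{\mathsf{fact}}\langle\mathsf{rel}_e,n_i\rangle$ if it is released with colour $e$;
- $\overline{\mathsf{on}}$, if the last flag is released and no $\mathsf{resume}$ record follows it;
- $\overline{\mathsf{main}}$ if $t$ is ready, and *Wait* if $t$ is waiting.

Let $E_t=(\nu\tilde a)(T(t)\mid[\cdot])$, where $\tilde a$ lists all free names of $T(t)$ except the observable ones.

A *state* is a pair $(t,P)$ such that the free names of $P$ occur in $h$, and $P$ is active exactly when $t$ is away. Then $E_t[P]$ is well typed and active. The state is *dead* if $t$ is away and $(N_t;P)$ is dead. Otherwise it is *live*.

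#### 3) Runs of the tester

The *steps* $(t,P)\leadsto(t',P')$ between states are the following. Newly created slots are pending.

- **(S1)** $P$ reduces.
- **(S2)** A pending slot becomes void or released. Releasing a $\mathsf{stock}$ slot that holds $m$ turns $P$ into $P\mid m$.
- **(S3)** If $t$ is ready, one of these records is appended:
  - $(a,\mathsf{new}_s)$, with $a$ fresh;
  - $(u,\tilde b,\mathsf{get}_s)$, where $P\xrightarrow{(\nu\tilde c)\bar u\langle\tilde b\rangle}P'$;
  - $(u,\tilde b,\mathsf{stock}_s)$, with names from $h$;
  - $(x,\tilde b,\mathsf{call}_s)$, with names from $h$, where $P'=P\mid\bar x\langle\tilde b\rangle$.
- **(S4)** If $t$ is away and $P\xrightarrow{(\nu\tilde c)\bar x\langle\tilde b\rangle}P'$, the record $(x,\tilde b,\mathsf{catch}_s)$ is appended.
- **(S5)** If $t$ is waiting and its last flag is released, the record $(\mathsf{resume})$ is appended.

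A derivative of $E_t[P]$ is *reporting* if $\overline{\mathsf{ask}}$ has been unguarded on the way to it. From that point on the history is frozen. Apart from the execution of *Ask*, only slots and the now inactive tested process can reduce.

**Lemma 11.** *If $(t,P)\leadsto(t',P')$, then $E_t[P]\Rightarrow E_{t'}[P']$. Conversely, every non-reporting derivative of $E_t[P]$ is barbed bisimilar to $E_{t'}[P']$ for some $(t',P')$ with $(t,P)\leadsto^*(t',P')$.*

*Proof.* The first claim is read off the code. For the second, call a reduction *decisive* if it is

- the $\tau$ or the input at $u$ that leads to a *Log* in *Main*,
- an input by a second listener, or
- the input at $\mathsf{on}$.

Associate with a run the steps (S1) and (S2) that occur in it, and one step among (S3)–(S5) for each decisive reduction. Let $(t',P')$ be the resulting state. If the end $D$ of the run is not $E_{t'}[P']$, there are two cases.

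In the first case the thread is inside *Main*, before a decisive reduction. The reads made so far have changed nothing. The remaining reads can be made, since $h$ contains a name of each sort, and $\tau.\overline{\mathsf{main}}$ is then available. So $D$ and $E_{t'}[P']$ are derivatives of each other.

In the second case a decisive reduction has been made, and its *Log* has not yet been executed. Only interactions at $\mathsf{heard}_s$ and $\mathsf{clock}$ separate $D$ from $E_{t'}[P']$, and they are inert. ∎

Define the *reports* of a process $D$ by
$$\mathrm{Rep}(D)=\{(f,i,j) : D\Rightarrow D'\mathrel{\dot\approx}S(f,i,j)\text{ for some }D'\}.$$
Barbed bisimilar processes have the same reports.

**Lemma 12.** *If $(t,P)$ is dead, then $E_t[P]$ is barbless. A reporting derivative always has a barb, and has at most one report with label $\mathsf{len}$. If $(t,P)$ is live, then for $i,j\le|h|$ the set $\mathrm{Rep}(E_t[P])$ contains:*

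1. *$(\mathsf{len},i,i)$ if and only if $i=|h|$;*
2. *$(k,i,i)$, for a kind $k$, if and only if $h_i=k$;*
3. *$(\mathsf{eq},i,j)$ if and only if $h_i$ and $h_j$ are the same name;*
4. *$(\mathsf{rel}_e,i,i)$ if and only if $i$ is a slot that is pending or released with colour $e$.*

*Proof.* In a dead state the thread never leaves the tested process, so there is no barb.

In a live state, $\overline{\mathsf{ask}}$ can be reached without changing the history. This is clear if $t$ is ready or waiting. If $t$ is away, release all pending slots, in any colours, and let $P\mid N_t$ produce an output. Its subject occurs in $h$, so a first listener can consume it. In particular, every live state has the barb $\omega$.

Inside *Ask*, the barb $\omega$ is lost only on reaching some $\mathit{Show}(f,n_i,n_j)$. From there on the calls to numerals are inert and the rest of the system is unreachable. So the system is barbed bisimilar to the corresponding derivative of $S(f,i,j)$, and it always has a barb.

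Thus a derivative that has not reached a *Show* is either barbless or has the barb $\omega$. Neither is true of $S(f,i,j)$. By Lemma 10, $(f,i,j)$ is a report exactly when $\mathit{Show}(f,n_i,n_j)$ can be reached.

The claims now follow from the code of *Ask*. The clock never decreases, and it is frozen in a reporting derivative. Positions up to $|h|$ never change. A slot that is not pending keeps its status. A pending slot can be released in either colour on the way to $\overline{\mathsf{ask}}$. ∎

**Lemma 13** (Matching). *Suppose $E_{t_0}[P_0]\mathrel{\dot\approx}E_{t_0}[Q_0]$ and $(t_0,P_0)\leadsto^*(t,P)$, where $(t,P)$ is either ready, or away and live. Then $(t_0,Q_0)\leadsto^*(t,Q)$ for some $Q$ with $E_t[P]\mathrel{\dot\approx}E_t[Q]$.*

*Proof.* By Lemma 11, $E_{t_0}[Q_0]\Rightarrow D\mathrel{\dot\approx}E_t[P]$ for some $D$. The process $E_t[P]$ can report the length $|h|$. It can also report a larger length, after a $\mathsf{new}$ record if it is ready, or after a $\mathsf{catch}$ record if it is away and live.

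So $D$ is neither reporting nor barbless. By Lemmas 11 and 12, $D\mathrel{\dot\approx}E_{t'}[Q']$ for a live state $(t',Q')$ with $(t_0,Q_0)\leadsto^*(t',Q')$. Let $h'$ be its history.

We compare the reports of the two states using Lemma 12. The least reported length gives $|h'|=|h|$. Item 2 shows that the kinds agree, and hence so do the sorts at all positions. Item 3 shows that $h'_i=h'_j$ exactly when $h_i=h_j$. Item 4 shows that the statuses agree, since a pending slot reports two colours, a released slot one, and a void slot none.

Hence a sort-preserving permutation $\pi$ of names maps $t'$ to $t$. Both histories extend that of $t_0$, so $\pi$ fixes its names, and therefore fixes $Q_0$. Steps are invariant under permutations, so $(t_0,Q_0)\leadsto^*(t,Q'\pi)$. Finally, $E_t[Q'\pi]$ is α-equivalent to $E_{t'}[Q']$. ∎

#### 4) Proof that $P\simeq Q$ implies $P\asymp Q$

Define a relation $\mathcal R$ as follows.

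- For inactive processes, $P\mathrel{\mathcal R}Q$ if $E_t[P]\mathrel{\dot\approx}E_t[Q]$ for some ready $t$ with no pending slot.
- $(N;P)\mathrel{\mathcal R}(N;Q)$ if $E_t[P]\mathrel{\dot\approx}E_t[Q]$ for some away $t$ with $N_t=N$ whose last flag is pending.

Suppose $P\simeq Q$. Take a history of $\mathsf{new}$ records that contains the free names of $P$ and $Q$ and a name of each sort. In the inactive case this gives $P\mathrel{\mathcal R}Q$. In the active case, given $N$, add $\mathsf{new}$ records for its remaining names, a $\mathsf{stock}$ record for each of its messages, and a $\mathsf{start}$ record, with all slots pending. This gives $(N;P)\mathrel{\mathcal R}(N;Q)$. It remains to show that $\mathcal R$ is a stock bisimulation.

*Clause 1.* Let $K\mathrel{\mathcal R}L$ with witness $t$ and processes $P,Q$. Let $K\xrightarrow{\alpha}K'$ with $K'$ live. We play $\alpha$ by the following steps.

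| Move | Steps from $(t,P)$ |
|---|---|
| reduction | (S1) |
| supply of $m$ | release one pending slot holding $m$ |
| output of an inactive process | $\mathsf{get}$ |
| output of an active process | $\mathsf{catch}$; void the pending $\mathsf{stock}$ slots; release the flag; $\mathsf{resume}$ |
| hand-over $N,x\langle\tilde b\rangle$ | $\mathsf{new}$ for each name of the label not in $h$; $\mathsf{stock}$ for each message of $N$; $\mathsf{call}$ |

The steps end in a state $(t',P')$ that is ready, or away and live. Here $P'$ is the process of $K'$, and $t'$ has the form required of a witness for $K'$. By Lemma 13, $(t,Q)\leadsto^*(t',Q')$ with $E_{t'}[P']\mathrel{\dot\approx}E_{t'}[Q']$.

Records are never removed, and a slot changes status at most once. So this second path appends the same records and releases the same slots as the first. Apart from reductions, $Q$ therefore undergoes exactly the change described by $\alpha$. In the output cases the bound names also agree, since they are the objects that do not occur in $h$. Thus $L\stackrel{\hat\alpha}{\Longrightarrow}L'$ with $K'\mathrel{\mathcal R}L'$.

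*Clause 2.* Let $(N;P)\mathrel{\mathcal R}(N;Q)$ with witness $t$, and suppose that $P$ can get stuck. If $Q$ is stuck we are done, so assume it is not.

Let $t^\circ$ be $t$ with all pending slots made void, including the flag. A state $(t^\circ,X)$ is live exactly when $X$ is not stuck. Because the flag is void, the only dead states reachable from $(t^\circ,X)$ are the states $(t^\circ,X')$ with $X'$ a stuck derivative of $X$. By Lemmas 11 and 12,
$$E_{t^\circ}[X]\text{ has a barbless derivative}\iff X\text{ can get stuck}.\tag{1}$$

Apply Lemma 13 to $(t,Q)\leadsto^*(t^\circ,Q)$. It gives $P\Rightarrow P_1$ with $(t^\circ,P_1)$ live, so $P$ is not stuck. We may therefore apply Lemma 13 to $(t,P)\leadsto^*(t^\circ,P)$. This gives $Q\Rightarrow Q_1$ with $E_{t^\circ}[P]\mathrel{\dot\approx}E_{t^\circ}[Q_1]$. By (1), $Q_1$ can get stuck, and hence so can $Q$. This completes the proof of Theorem 8. ∎

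### D. Processes with private store

A process has *private store* if each input-controlled name that is the subject of one of its inputs is bound by a restriction and never occurs as an object. This covers all processes without input-controlled names. It also covers processes whose references are local and are never exported. The property is preserved by transitions and by adding outputs, and it rules out input transitions at input-controlled names.

**Theorem 14** (Completeness without image-finiteness). *If $P$ and $Q$ have private store, then $P\simeq Q$ if and only if $P\approx_{\rm s}Q$.*

*Proof.* One direction is Theorem 3. For the other, consider processes with private store. Relate inactive $P,Q$ when $P\asymp Q$, and active $P,Q$ when $(\emptyset;P)\asymp(\emptyset;Q)$. By Theorem 8 it suffices to show that this relation satisfies the clause of Definition 2.

Outputs, and reductions with a live target, are matched by clause 1. If an active $P$ reduces to a stuck $P'$, then clause 2 gives a stuck derivative $Q'$ of $Q$. These are related by Lemma 7(2).

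The only remaining transitions are inputs $P\xrightarrow{x\langle\tilde b\rangle}P'$. Match the hand-over with empty stock, and then the reduction $P\mid\bar x\langle\tilde b\rangle\to P'$ as above. This gives $Q\mid\bar x\langle\tilde b\rangle\Rightarrow Q'$ with $P'$ related to $Q'$. ∎

**Remark 15.** Reduction-closed barbed equivalence [5] is the largest barbed bisimulation preserved by static contexts. By Theorem 3 it lies between $\approx_{\rm s}$ and $\simeq$. On processes with private store, all three relations therefore coincide. In general the reduction-closed relation is strictly finer than $\simeq$. In Proposition 4, the reduction $P\to\mathbf 0_1$ must be answered by $Q$, and adding $\bar u$ then separates the two sides.

### E. Examples

Proposition 4 shows why only moves with live targets are challenges. Our first example shows why the stock is finite and announced in advance.

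**Example 16** (Answers depend on the stock). Let
$$\begin{aligned}
P&=(\nu g,k)\Big({!}k.\bar y\mid\bar g\langle k\rangle\mid{!}g(k).\big(\tau.(\tau.\bar x+\tau.\bar k)+\tau.(\nu k')({!}k'.u.\bar k\mid\bar g\langle k'\rangle)\big)\Big),\\
Z&=\tau.\bar x+\tau.\mathbf 0_1,\qquad Q=\tau.P+\tau.Z .
\end{aligned}$$
For each $i$, the process $P$ has a derivative $Z_i$ that behaves as $\tau.\bar x+\tau.u.\cdots u.\bar y$, with $i$ inputs at $u$.

If $N\uplus M$ has fewer than $i$ copies of $\bar u$, then $(N;Z\mid M)\asymp(N;Z_i\mid M)$, because on both sides the second branch is dead. So $(N;P\mid M)$ can answer every move of $(N;Q\mid M)$, and the converse is clear. Both processes can get stuck. By Theorem 8, $P\simeq Q$.

However, no derivative of $P$ is barbed equivalent to $Z$. Any derivative that has the barb $x$ and can get stuck will emit $\bar y$ when given enough copies of $\bar u$, and $Z$ never does. So no single answer to $Q\to Z$ works for all stocks.

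Our slots use internal choice in inactive processes, as do the testers of [1]. The second example shows that this cannot be avoided.

**Example 17** (Internal choice is necessary). Suppose that $\tau$ may prefix only active processes, so that inactive processes have no reductions. Let
$$A=\bar y\mid x.\mathbf 0_1,\qquad B=\bar y\mid x.(\tau.\mathbf 0_1+\tau.\bar y),\qquad D(X)=\tau.X+\tau.\mathbf 0_1,$$
$$P=\tau.D(A)+\tau.B,\qquad Q=\tau.A+\tau.D(B).$$
These processes are finite and use only output-controlled names.

We have $P\not\approx_{\rm s}Q$. An answer to $P\to D(A)$ must have a barb and be able to get stuck, so it is $Q$ or $D(B)$. Both can perform $\bar y$, $x$, $\bar y$ in sequence, which $D(A)$ cannot match.

Yet $E[P]\mathrel{\dot\approx}E[Q]$ for every static context $E$ of the restricted calculus. Runs of $E[A]$ and $E[B]$ correspond until the displayed prefix $x$ is fired.

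- If some run fires it, both processes have a barbless derivative. Then $E[D(A)]\mathrel{\dot\approx}E[A]$ and $E[D(B)]\mathrel{\dot\approx}E[B]$.
- If no run fires it, then $E[A]\mathrel{\dot\approx}E[B]$, and so $E[D(A)]\mathrel{\dot\approx}E[D(B)]$.

In both cases the two reducts of $E[P]$ are bisimilar to the two reducts of $E[Q]$, in some order.

## IV. Well-bracketing

### A. Type system

We recall the system of [1]. It has a third class of names, the *continuation names* $p,q,r$, which carry the thread in output. An output at an output-controlled name carries exactly one continuation name, in last position. Continuation names are not otherwise transmitted, and they are never matched.

A *stack* $\sigma$ is a sequence of tagged continuation names $p^{\rm O}$ and $p^{\rm I}$. The tags alternate, and a non-empty stack ends with O. A name occurs at most once with each tag. If it occurs with both, then $p^{\rm I}$ directly follows $p^{\rm O}$. The typing rules are these.

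- $\bar p\langle\tilde a\rangle$ and $\bar x\langle\tilde a,p\rangle$ have stack $p^{\rm O}$. $\bar u\langle\tilde a\rangle$ and $\mathbf 0$ have the empty stack.
- Let $P$ have stack $p^{\rm O}$. Then $q(\tilde a).P$ has stack $q^{\rm I},p^{\rm O}$ for $q\neq p$, and $u(\tilde a).P$ has stack $p^{\rm O}$. Both $x(\tilde a,p).P$ and ${!}x(\tilde a,p).P$ have the empty stack.
- Sum and $\tau$ preserve a stack of length at most one. Matching preserves the empty stack.
- A parallel composition may be given any stack that interleaves those of its components.
- Restricting $p$ removes an adjacent pair $p^{\rm O},p^{\rm I}$. Restricting a name that is not in the stack leaves the stack unchanged.

A process is active when its stack begins with O. A stack is *clean* if no name has both tags. A process is *discreet* if no continuation name that is free or bound by an input occurs as an object of an output. Barbed equivalence at $\sigma$ quantifies over the static contexts whose overall stack is clean.

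We use three results of [1].

- *Subject reduction.* Sending a fresh $p$ pushes $p^{\rm I}$, and receiving a fresh $p$ pushes $p^{\rm O}$. An action whose subject is the top of the stack pops it. The other allowed transitions leave a clean stack unchanged. These transitions preserve typing, cleanness and discreetness.
- *The wrapper law.* The output $\bar x\langle\tilde b,p\rangle$ is barbed congruent to
$$\mathit{Call}(x,\tilde b,p)=(\nu q)\big(\bar x\langle\tilde b,q\rangle\mid q(\tilde a).\bar p\langle\tilde a\rangle\big).$$
In particular, every process is barbed congruent to a discreet one.
- *Soundness of $\approx_{\rm wb}$.* This bisimilarity is defined on discreet processes as in Definition 2, over the transitions above. The alternative answer to an input $x\langle\tilde b,p\rangle$ is $Q\mid\mathit{Call}(x,\tilde b,p)\Rightarrow Q'$, and an input at a continuation name has no alternative answer. It is contained in $\simeq$.

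Two further properties follow directly from the rules.

**(W1)** An active stack has one more O than I, and an inactive stack has equally many. So an interleaving of an active and an inactive stack begins with the top of the active one. By induction on typing, an unguarded output at a free continuation name is at the top of the stack.

**(W2)** If $q^{\rm I}$ is in the stack, the process has exactly one input at $q$, which is unguarded and outside any sum. So a transition $q\langle\tilde b\rangle$ is always possible, has a unique target, and commutes with the reductions of an inactive process.

We write $\mathbf 0_p$ for $(\nu z)\mathit{Call}(z,p)$, a stuck process with stack $p^{\rm O}$.

### B. Bisimulation and full abstraction

As in the completeness theorem of [1], the tested processes are discreet and their stack is clean.

**Definition 18.** Configurations are as in Definition 5, but also carry a stack, which outputs update as above. Outputs at continuation names count as outputs that give up the thread. There are two hand-overs:
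$$\begin{aligned}
(\sigma;P)&\xrightarrow{N,\,x\langle\tilde b,p\rangle}(p^{\rm O},\sigma;\;N;\;P\mid\mathit{Call}(x,\tilde b,p))&&\text{for $p$ fresh},\\
(q^{\rm I},\sigma;P)&\xrightarrow{N,\,q\langle\tilde b\rangle}(\sigma;\;N;\;P')&&\text{if }P\xrightarrow{q\langle\tilde b\rangle}P'.
\end{aligned}$$
Stock bisimilarity is defined as in Definition 6, between configurations with the same stack.

Lemma 7 still holds. The only new case is a hand-over $K\xrightarrow{\alpha}K'$ of the second form with $K'$ dead. Let $K\asymp L$ and $L\xrightarrow{\alpha}L'$. If $L'$ were live, we would have $K\stackrel{\alpha}{\Longrightarrow}K''$ with $K''$ live. By (W2), $K'\Rightarrow K''$, a contradiction. So $L'$ is dead and $K'\asymp L'$.

**Theorem 19** (Full abstraction). *For all discreet $P,Q$ with the same clean stack $\sigma$, we have $P\simeq Q$ at $\sigma$ if and only if $P\asymp Q$ at $\sigma$.*

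#### 1) Soundness

We first normalise the context $(\nu\tilde c)(R\mid[\cdot])$. A name that has both tags in $R$ is restricted by $\tilde c$ and does not occur in the tested processes. We move its restriction into $R$, which makes the stack $\rho$ of $R$ clean.

Next we replace each output $\bar x\langle\tilde b,p\rangle$ of $R$ by
$$(\nu r)\big(\mathit{Call}(x,\tilde b,r)\mid r(\tilde a).\bar p\langle\tilde a\rangle\big).$$
This is two applications of the wrapper law, so it does not affect barbed bisimilarity. The outputs of $R$ keep this form under transitions.

Flatness now concerns only restrictions of names other than continuation names. This suffices because messages carry no continuation names, and Lemma 9 holds with the same proof.

We use the relation of Section III-B, with the added requirement that $\sigma$ and $\rho$ interleave into a stack $\theta$. Only the reductions that pass the thread between $P$ and $R$ need a new argument.

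*Calls.* A call from either side carries a fresh name $r$. It pushes $r^{\rm O}$ on the stack of the receiver, $r^{\rm I}$ on that of the sender, and $r^{\rm O},r^{\rm I}$ on $\theta$. If $P$ is the sender, clause 1 applies as before. If $R$ is the sender, then
$$R\sim(\nu\tilde d,r)\big(\mathit{Call}(x,\tilde b,r)\mid R_0\big)$$
with $R_0$ flat and of stack $r^{\rm I},\rho$. We match the first hand-over with $N=\mathrm{msg}(R_0)$ and continue as in case (A).

*Returns.* Suppose the interaction is at a continuation name $q$. By (W1), $q^{\rm O}$ is the top of the sender's stack and of $\theta$. Since $q^{\rm I}$ comes next in $\theta$, it is the top of the receiver's stack. Both are popped. If $P$ is the sender, clause 1 applies. Otherwise $R\sim(\nu\tilde d)(\bar q\langle\tilde b\rangle\mid R_0)$ with $R_0$ flat. By Lemma 7(3), $Q$ matches the second hand-over with $N=\mathrm{msg}(R_0)$, and we obtain a pair of type (B). ∎

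#### 2) Completeness

The history still contains only ordinary names and kinds. We change the tester in four ways.

*(i) The current continuation.* Every output-controlled name of the tester takes a continuation as an extra argument. Every input at such a name, including the listeners, binds it as $p$. Every output passes on the $p$ in scope. There is one copy of *Main* for each sort of $p$.

We add a nullary continuation sort $\bot$, and a name $p_\bot$ of that sort, which is the only free continuation name of the whole system. *Ask*, the numerals and the observable names use the sort $\bot$. Accordingly, $\overline{\mathsf{ask}}$ now abbreviates $(\nu q)(\overline{\mathsf{ask}}\langle q\rangle\mid q.\mathbf 0_p)$. The processes $S(f,i,j)$ pass $p_\bot$ in their outputs.

*(ii) Calls.* In the $\mathsf{call}$ summand of *Main*, the output $\bar x\langle\tilde b\rangle$ becomes $(\nu r)(\mathit{Call}(x,\tilde b,r)\mid\mathit{Frame}(r,p))$, where
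$$\mathit{Frame}(r,p)=r(\tilde b).\big(\tau.\overline{\mathsf{ask}}+\tau.\overline{\mathsf{back}}\langle\tilde b,p\rangle\big).$$
For each sort $s$ of $r$ and each sort of $p$, there is a private name $\mathsf{back}$ with the server
$${!}\mathsf{back}(\tilde b,p).\mathit{Log}_{\mathsf{answer}_s}(\tilde b).\mathit{Wait}.$$

*(iii) Returns.* If $p$ has a sort $s\neq\bot$, then *Main* has the further summand
$$\mathit{pick}(\tilde b).\big(\tau.\overline{\mathsf{main}}\langle p\rangle+\tau.\mathit{Log}_{\mathsf{return}_s}(\tilde b).(\mathit{Slot}(n,\overline{\mathsf{on}})\mid\bar p\langle\tilde b\rangle)\big).$$
A $\mathsf{return}$ record has a flag and makes the state away. An $\mathsf{answer}$ record makes it waiting.

*(iv) The stack.* A tester state also contains the stack $\sigma$ of the tested process. Write $\sigma$ as $p_1^{\rm O},q_1^{\rm I},\dots,q_{d-1}^{\rm I},p_d^{\rm O}$, preceded by $q_0^{\rm I}$ if the process is inactive and $d>0$. Put $q_d=p_\bot$. Then $T(t)$ contains $\prod_{i=1}^d\mathit{Frame}(p_i,q_i)$. When the tester holds the thread, its current continuation is $q_0$, which is $p_\bot$ if $\sigma$ is empty.

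Each body that holds the thread has stack $p^{\rm O}$, and the servers, entries and slots have the empty stack. The stacks of $T(t)$ and of the tested process interleave into adjacent pairs followed by $p_\bot^{\rm O}$. So $E_t$, which restricts all these pairs, is a well-typed context with the clean stack $p_\bot^{\rm O}$.

The steps are as before, with stacks updated and with *Call* added to the process by a $\mathsf{call}$ step. There are two new steps:

- a ready state appends $(\tilde b,\mathsf{return}_s)$ when $P\xrightarrow{q_0\langle\tilde b\rangle}P'$;
- an away state appends $(\tilde b,\mathsf{answer}_s)$ when $P\xrightarrow{(\nu\tilde c)\overline{p_1}\langle\tilde b\rangle}P'$.

By (W1), no frame other than the first can fire.

*Lemma 11* has two new intermediate situations. After the *Log* of a return, the interaction at $q_0$ is inert by (W2). The interaction between $P\equiv(\nu\tilde c)(\overline{p_1}\langle\tilde b\rangle\mid P')$ and the first frame is also inert. We associate no step with it, so that in the associated state the output still belongs to $P$. Any steps (S1) and (S2) that follow are equally steps of $(\nu\tilde c)(\overline{p_1}\langle\tilde b\rangle\mid P')$. The decisive reduction is the $\tau$ that leads to $\overline{\mathsf{back}}$, and the interactions after it are inert.

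*Lemma 12* holds because a live away state can still reach $\overline{\mathsf{ask}}$ with its history unchanged. It does so through a first listener, or through the first summand of a frame.

*Lemma 13* holds because a live away state can still lengthen its history, by a $\mathsf{catch}$ or an $\mathsf{answer}$ record. Moreover, the initial stack and the sequence of kinds determine the final stack up to the choice of fresh continuation names. So the permutation $\pi$ extends to these names.

In the final argument, the second hand-over is played like the first, with $\mathsf{return}$ in place of $\mathsf{call}$. An output at $p_1$ is played like a call, with $\mathsf{answer}$ in place of $\mathsf{catch}$. A move creates at most one continuation name, which is then the top of the stack, so the two sides agree on it. The proof of clause 2 is unchanged. ∎

#### 3) Consequences for $\approx_{\rm wb}$

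The proof of Proposition 4 applies with $\bar p$ for $\bar x$ and $\mathbf 0_p$ for $\mathbf 0_1$. So $\approx_{\rm wb}$ is incomplete in general. With private store it is complete.

**Theorem 20.** *For discreet processes with private store and the same clean stack, $P\simeq Q$ if and only if $P\approx_{\rm wb}Q$.*

*Proof.* We follow the proof of Theorem 14. An input at a continuation name is a hand-over with empty stock, and is matched by Lemma 7(3).

For an input $P\xrightarrow{x\langle\tilde b,p\rangle}P'$, we have
$$P\mid\mathit{Call}(x,\tilde b,p)\;\to\;P''=(\nu q)\big(P'\{q/p\}\mid q(\tilde a).\bar p\langle\tilde a\rangle\big).$$
As before, $Q\mid\mathit{Call}(x,\tilde b,p)\Rightarrow Q'$ with $P''$ related to $Q'$.

Since $P'$ is discreet, it uses $p$ only as the subject of an output. In any static context, $P''$ and $P'$ therefore run in step until that output is unguarded. One inert interaction then makes the two systems identical. Hence $P''\simeq P'$. By Theorem 19 and transitivity of $\asymp$, the process $P'$ is related to $Q'$. ∎

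## V. Related work and conclusions

The calculi, the type systems, the relations $\approx_{\rm s}$ and $\approx_{\rm wb}$, and the wrapper law are from [1]. So is the idea of a tester that listens on every name through which the thread could return. Prebet's thesis [6] develops the same programme of typed equivalences. An earlier sequential type system, aimed at PCF, is due to Berger, Honda and Yoshida [7].

Recent labelled characterisations for typed π-calculi still assume image-finiteness. This is the case for the calculus with visibility of Hirschkoff, Quémerais and Sangiorgi [8], and for the calculus with wires of Sakayori, Sangiorgi, Castellan and Clairambault [9]. In [8], moreover, a tester may signal success without holding the thread. That possibility is absent here, and its absence is what Proposition 4 exploits. We know of no earlier result that removes either hypothesis from the completeness theorems of [1].

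Fournet and Gonthier [2] proved that in the untyped asynchronous π-calculus barbed congruence coincides with its reduction-closed variant and, given matching, with labelled bisimilarity. We take from them the plan of a universal context and the display of integers by internal choices over finitely many barbs. Their theorem does not carry over to the sequential calculus, as Remark 15 shows. The stocks, the coloured slots and the flag are our response to the single thread.

Treating an input as the addition of a message goes back to Honda and Tokoro [10], and was studied by Amadio, Castellani and Sangiorgi [3]. The predicate "can get stuck" is the failure condition of fair testing [11], [12]. Stock bisimilarity thus compares branching structure where the thread can still return, and makes a fair-testing comparison where it cannot.

Some questions remain. We have not characterised reduction-closed barbed equivalence on processes with public store. Nor have we treated the refinement in [1] in which contexts must keep every reference accessible. Finally, Example 17 shows that the calculus without inactive internal choice has a strictly coarser barbed equivalence, and we have no labelled description of it.
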